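\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\KK}{{\mathcal{K}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Tr}{Tr}

\title{Strict comparison for twisted group $\mathrm{C}^*$-algebras beyond rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 46L05; Secondary 20F65, 46L54, 46L80.}

\begin{document}

\begin{abstract}
We show that all reduced twisted group \ca{s} of a non-amenable group are pure as soon as the group satisfies a decay estimate which is allowed to be super-polynomial and is only required along a sequence of scales.
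The amenable radical is arbitrary, and exactness is not assumed.
Such an algebra is selfless if and only if it has a unique trace, which is always the case for selfless groups.
Some decay is needed: we construct non-amenable selfless groups whose reduced \ca{s} fail strict comparison.
\end{abstract}

\maketitle

\section{Introduction}

A \ca{} has \emph{strict comparison} if its Cuntz semigroup is almost unperforated, and it is \emph{pure} if this semigroup is also almost divisible; see \cite{APTV}.
For reduced group \ca{s}, both properties are usually deduced from Robert's \emph{selflessness} \cite{Rob25}.
Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP} introduced selfless groups, and proved that $C^*_\red(G)$ is selfless if $G$ is selfless and has rapid decay.
Raum, Thiel and Vilalta \cite[Theorem~A]{RTV} obtained the same conclusion for all twisted algebras $C^*_\red(G,\sigma)$, and derived pureness for acylindrically hyperbolic groups with rapid decay.

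These results have since been extended in two ways.
The first replaces rapid decay by boundary dynamics.
This covers acylindrically hyperbolic and linear groups with trivial amenable radical \cite{Oza,Vig}, as well as certain finite and central extensions \cite{FKOP,FHMS}.
The second keeps rapid decay and drops selflessness of the group.
Barnett, Gondek and Kalantar \cite{BGK} proved that groups with rapid decay and trivial amenable radical are $C^*$-simple, and Amrutam, Chen and Wasilewski \cite[Theorem~1.2]{ACW} proved that $C^*_\red(G)$ is selfless for every nontrivial, finitely generated such group.

In this note we examine the decay hypothesis itself.
Given a finitely generated group $G$ with balls $B(R)$, let $\phi(R)$ be the smallest constant such that
\[
\|\lambda_G(f)\|\leq\phi(R)\|f\|_2 \quad\text{for all $f$ supported in $B(R)$}.
\]
Rapid decay means that $\phi$ is bounded by a polynomial; weaker bounds were studied in \cite{KPT}.
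We say that $G$ has \emph{quasi-rapid decay} if for every $\varepsilon>0$ there are arbitrarily large $R$ with
\[
\phi(R)\leq\exp\exp\big(\varepsilon\sqrt{\log R}\,\big).
\]
This does not depend on the generating set.
It holds if $\phi(R)\leq\exp((\log R)^k)$ for some $k$ and infinitely many integers $R$, and it is strictly weaker than rapid decay by Example~\ref{exa:NotRD}.

\begin{thmIntro}
\label{ThmA}
Let $G$ be a finitely generated, non-amenable group with quasi-rapid decay, and let $\sigma\in Z^2(G,\TT)$.
Then $C^*_\red(G,\sigma)$ is selfless if and only if it has a unique tracial state.
This holds for every $\sigma$ if $G$ has trivial amenable radical, and in particular if $G$ is selfless.
\end{thmIntro}

A selfless group has super-polynomial growth, so it is non-amenable if it has rapid decay.
Theorem~\ref{ThmA} therefore contains both \cite[Theorem~A]{RTV} and \cite[Theorem~1.2]{ACW}.
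We deduce it from the next result, where nothing is assumed about ideals or traces.
A \emph{trace} on $A$ will mean a lower semicontinuous trace $\lambda\colon(A\otimes\KK)_+\to[0,\infty]$, and $d_\lambda(a)=\lim_n\lambda(a^{1/n})$.

\begin{thmIntro}
\label{ThmB}
Let $G$ be a finitely generated, non-amenable group with quasi-rapid decay, and let $\sigma\in Z^2(G,\TT)$.
Then $A=C^*_\red(G,\sigma)$ is pure.
Moreover, comparison is determined by traces: if $a,b\in(A\otimes\KK)_+$ and $\beta<1$ satisfy $d_\lambda(a)\leq\beta d_\lambda(b)$ for all traces $\lambda$, then $a\precsim b$.
\end{thmIntro}

Thus, for groups with quasi-rapid decay, $C^*_\red(G)$ is pure precisely when $G$ is non-amenable.
This equivalence fails for general groups, as shown by Bell \cite{Bel}.
Note also that, unlike the pureness statement in \cite[Theorem~1.2]{FHMS}, Theorem~\ref{ThmB} does not require exactness.

One might hope that selfless groups need no decay hypothesis at all, as happens for acylindrically hyperbolic groups.
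This is not so, even if one assumes non-amenability and only asks for strict comparison.

\begin{thmIntro}
\label{ThmC}
For every infinite, finitely generated group $Q$ there is a selfless group $G=L\rtimes Q$, with $L$ locally nilpotent, such that $C^*_\red(G)$ does not have strict comparison.
\end{thmIntro}

We do not know whether Theorems~\ref{ThmA} and~\ref{ThmB} hold for all non-amenable groups with subexponential decay.
The groups in Theorem~\ref{ThmC} are not $C^*$-simple, and we do not settle whether every $C^*$-simple group has a selfless reduced \ca{} \cite[Problem~XCI]{STW}.

Like \cite{ACW}, we compare Gaussian sums of group elements with their free counterparts, in the spirit of \cite{BBH}, and we use that decay limits the number of commuting non-amenable subgroups.
In \cite{ACW} this number is bounded, which leads to a spectral gap estimate for conjugation.
Our hypothesis provides no such bound.
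We use instead a doubling argument (Lemma~\ref{prp:Crossing}), which finds a good scale inside any non-amenable normal subgroup.
This last feature is what allows us to work relative to the amenable radical.

\section{The proofs}

Let $G$ be a group with a finite generating set, and add $z$ to it to generate $G*\langle z\rangle\cong G*\ZZ$.
Recall from \cite[Definition~3.1]{AGKP} that $G$ is \emph{selfless} if there are a subexponential function $f$ and homomorphisms $\varphi_n\colon G*\langle z\rangle\to G$ that restrict to the identity on $G$ and map the ball of radius $n$ injectively into $B(f(n))$.

Until the end of the proof of Theorem~\ref{ThmA}, we fix $G$, $\sigma$ and $A$ as in Theorem~\ref{ThmB}.
We write $u_g$ for the canonical unitaries, $\tau$ for the canonical tracial state on $A$ and on $M_k(A)$, and $V_R$ for the span of $\{u_g:g\in B(R)\}$.
For a subgroup $K$, set $A_K=C^*(u_g:g\in K)$.
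Let $N$ be the amenable radical of $G$, and let $E\colon A\to A_N$ be the canonical faithful conditional expectation, extended to $A\otimes\KK$.

Since $\|\sum_g f(g)u_g\|\leq\|\lambda_G(|f|)\|$, we have
\begin{equation}
\label{eq:Decay}
\|x\|\leq\sqrt{k}\,\phi(R)\,\tau(x^*x)^{1/2}\quad\text{for }x\in M_k(V_R).
\end{equation}
If $L\leq G$ is amenable, then $\|\lambda_G(1_{L\cap B(R)})\|=|L\cap B(R)|$, and so
\begin{equation}
\label{eq:Growth}
|L\cap B(R)|\leq\phi(R)^2.
\end{equation}
Finally, as $\phi$ is nondecreasing, quasi-rapid decay gives
\begin{equation}
\label{eq:Scale}
\phi\big(p^{40\log p}\big)\leq 2^{\sqrt p}\quad\text{for infinitely many integers }p.
\end{equation}
In particular, for all $c,C>0$ we have
\begin{equation}
\label{eq:Subexp}
\phi(R^C)\leq\exp(R^c)\quad\text{for infinitely many integers }R.
\end{equation}

\begin{lma}
\label{prp:Crossing}
Let $H$ be a non-amenable normal subgroup of $G$.
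For infinitely many $p$ there exist $R\geq1$ with $\phi(p^2R)\leq2^{\sqrt p}$, and a probability measure $\mu$ on $H\cap B(R)$, such that independent elements $\gamma,\gamma'$ with law $\mu$ satisfy
\[
\PP\big(\gamma a\gamma'b\gamma^{-1}c\gamma'^{-1}d=1\big)\leq\exp(-p^2)
\]
for all $a\in B(p^2R)$ and $b,c,d\in G$.
\end{lma}
\begin{proof}
Let $p$ be large and satisfy \eqref{eq:Scale}, and suppose that the conclusion fails for $p$.
All radii below are at most $p^{40\log p}$.

By a \emph{block} in $B(r)$ we mean a tuple $h_1,\ldots,h_p\in H\cap B(r)$ for which the $2^p$ products $h_1^{\epsilon_1}\cdots h_p^{\epsilon_p}$, with $\epsilon_l\in\{0,1\}$, are distinct.
This amounts to each $h_l$ avoiding at most $4^{l-1}$ values determined by $h_1,\ldots,h_{l-1}$.
The uniform probability measure $\pi$ on these products satisfies
\begin{equation}
\label{eq:Block}
\|\lambda_G(\pi)\|\leq\phi(pr)2^{-p/2}\leq\tfrac12.
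\end{equation}
In particular, a block generates a non-amenable group.

Set $R_j=p^{12j+2}$.
We claim that for $0\leq j\leq\log_2p+1$ there are $2^j$ blocks in $B(R_j)$ such that elements of different blocks commute.
For $j=0$ this holds because $|H\cap B(r)|$ grows exponentially.

Assume that we have $m=2^j\leq p$ such blocks, with measures $\pi_1,\ldots,\pi_m$.
Let $\mu_i$ be the $p^7$-th convolution power of $\pi_i$.
By \eqref{eq:Block}, its point masses are at most $2^{-p^7}$.
Equip $\Omega=G^m$ with $\mu_1\times\cdots\times\mu_m$, and set $\gamma(\omega)=\omega_1\cdots\omega_m$.
The law of $\gamma(\omega)$ is supported in $H\cap B(R)$ for $R=p^9R_j$.
By assumption, there are $a\in B(p^2R)$ and $b,c,d\in G$ such that the set $\Sigma$ of pairs $(\omega,\omega')$ with
\begin{equation}
\label{eq:Cross}
\gamma(\omega)\,\big(a\gamma(\omega')b\big)\,\gamma(\omega)^{-1}=d^{-1}\gamma(\omega')c^{-1}
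\end{equation}
has measure greater than $\exp(-p^2)$.

A \emph{random star} consists of a random point $\omega^0\in\Omega$ together with points $\omega^{i,l}$, for $i\leq m$ and $l\leq p$, each obtained from $\omega^0$ by independently resampling the $i$-th coordinate.
It has $s=mp+1\leq2p^2$ members, and it lies in a given set $F\subseteq\Omega$ with probability at least $\PP(F)^s$.
Indeed, this probability is $\int_F\prod_if_i^p$, where $f_i$ is the conditional probability of $F$ given all coordinates but the $i$-th.
Since $\int_Ff_i^{-1}\leq1$, the average of $\log f_i$ over $F$ is at least $\log\PP(F)$, and Jensen's inequality gives the bound.

Now take two independent stars $S$ and $S'$.
Using this bound and Jensen's inequality twice each, we get
\[
\PP(S\times S'\subseteq\Sigma)\geq\PP\big(\{\omega^0\}\times S'\subseteq\Sigma\big)^s\geq\PP(\Sigma)^{s^2}\geq\exp(-4p^6).
\]
Define
\[
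h_{i,l}=\gamma(\omega^0)^{-1}\gamma(\omega^{i,l}),\qquad
h'_{i,l}=a\,\gamma(\omega'^{\,i,l})\gamma(\omega'^{\,0})^{-1}a^{-1}.
\]
These lie in $H\cap B(R_{j+1})$, because $H$ is normal.
As the old blocks commute, both $h_{i,l}$ and $a^{-1}h'_{i,l}a$ belong to the group generated by the $i$-th old block.
The probability that one of the $2m$ tuples $(h_{i,l})_l$, $(h'_{i,l})_l$ is not a block is at most $2m4^p2^{-p^7}<\exp(-4p^6)$.
We can thus choose the stars such that all these tuples are blocks and $S\times S'\subseteq\Sigma$.
By \eqref{eq:Cross}, each $h_{i,l}$ commutes with $a\gamma(\omega')b$ for all $\omega'\in S'$, and hence with every $h'_{i',l'}$.
This proves the claim.

We end up with at least $p$ commuting blocks.
For $i=1,\ldots,p$, choose $z_i$ in the $i$-th block outside the abelian group $\langle z_1,\ldots,z_{i-1}\rangle$.
Then $z_1,\ldots,z_p$ is a block generating an abelian group, which contradicts \eqref{eq:Block}.
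\end{proof}

Let $\mathcal N$ be the set of finitely generated subgroups of $N$ that are normal in $G$.
For $K\in\mathcal N$, let $H_K$ be the kernel of the action of $G$ on $A_K$ by conjugation with the $u_g$.

\begin{lma}
\label{prp:Radical}
The group $N$ is the directed union of $\mathcal N$.
For $K\in\mathcal N$, the group $G/H_K$ is amenable, and each nontrivial element of $G/N$ has infinitely many conjugates under $H_K$.
\end{lma}
\begin{proof}
For the first statement we use Milnor's counting argument.
Let $F\subseteq N$ be finite, and let $K_j$ be generated by the conjugates of $F$ by elements of $B(j)$.
If $K_j=K_{j+1}$ for some $j$, then $K_j\in\mathcal N$.
Otherwise, pick for each $j\geq1$ one of the given generators $n_j$ of $K_j$ outside $K_{j-1}$.
The products $n_1^{\epsilon_1}\cdots n_j^{\epsilon_j}$ are $2^j$ distinct elements of $N$ of length $O(j^2)$, contradicting \eqref{eq:Growth} and \eqref{eq:Subexp}.

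Let $K\in\mathcal N$ be generated by $m$ elements of $B(r)$.
Modulo the centralizer $C_G(K)$, an element is determined by its action on these generators.
The ball of radius $R$ in $G/C_G(K)$ thus has at most $\phi(2R+r)^{2m}$ elements, so this group is amenable by \eqref{eq:Subexp}.
Since $C_G(K)/H_K$ embeds in $\mathrm{Hom}(K,\TT)$, also $G/H_K$ is amenable.

Let $\bar H$ be the image of $H_K$ in $G/N$.
The elements of $G/N$ with finitely many $\bar H$-conjugates form a normal subgroup $\Delta$.
The group $\Delta\cap\bar H$ has finite conjugacy classes, and $\Delta/(\Delta\cap\bar H)$ embeds in a quotient of $G/H_K$.
Hence $\Delta$ is amenable, and therefore trivial.
\end{proof}

The next lemma adapts the averaging argument of \cite{BGK} to the subgroups $H_K$.

\begin{lma}
\label{prp:Averaging}
Let $K\in\mathcal N$, let $x_1,\ldots,x_n\in M_k(A)\cap\ker E$, and let $\varepsilon>0$.
Then there is a finite set $T\subseteq H_K$ with $\big\||T|^{-1}\sum_{t\in T}u_tx_iu_t^*\big\|<\varepsilon$ for all $i$.
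Consequently, for every $x\in M_k(A)$, the element $E(x)$ lies in the closed convex hull of $\{u_gxu_g^*:g\in G\}$.
\end{lma}
\begin{proof}
Write $H=H_K$ and $H(R)=H\cap B(R)$, and let $g\in G\setminus N$.
We first show that the number of conjugates of $g$ by $H(R)$ grows exponentially.
By Lemma~\ref{prp:Radical}, some commutator $g\gamma g^{-1}\gamma^{-1}$ with $\gamma\in H$ lies in $H\setminus N$.
The amenable radical of $H$ is contained in $N$, so finitely many $H$-conjugates of this commutator generate a non-amenable group $L\leq H$.
Write them as $g_ig_i'^{-1}$, where $g_i,g_i'$ are $H$-conjugates of $g$.
Modulo the centre of $L$, an element of $L$ is determined by how it conjugates the $g_i$ and $g_i'$.
Since $L$ modulo its centre has exponential growth, the assertion follows.

Next, let $C_1,\ldots,C_q$ be subgroups of $H$, with $q\geq2$, and suppose that $H(3R)$ is covered by a family consisting of at most $M$ left cosets of each $C_i$.
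Then either $H(R)$ is covered by the given cosets of $C_1$, or it is covered using at most $2M^2$ cosets of each of $C_2,\ldots,C_q$.
Indeed, if $\gamma\in H(R)$ lies in none of the given cosets of $C_1$, then $\gamma(C_1\cap H(2R))$ is covered by the given cosets of $C_2,\ldots,C_q$.
A translate of this covering covers the intersection of $H(R)$ with any coset of $C_1$.

Now let $g_1,\ldots,g_q\in G\setminus N$, and let $T_R\subseteq H(R)$ be maximal such that each map $t\mapsto tg_it^{-1}$ is injective on $T_R$.
Then $H(R)$ is covered by the cosets $tC_H(g_i)$ with $t\in T_R$.
By induction on $q$, the set $H(3^{-q}R)$ is covered by $(2|T_R|)^{2^q}$ cosets of a single $C_H(g_i)$.
Hence $|T_R|$ grows exponentially.
By \eqref{eq:Decay},
\[
\Big\|\frac1{|T_R|}\sum_{t\in T_R}u_tu_{g_i}u_t^*\Big\|\leq\frac{\phi(2R+|g_i|)}{|T_R|^{1/2}},
\]
and by \eqref{eq:Subexp} these bounds can be made simultaneously small.
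This proves the first statement.
For the second, apply the first to $x-E(x)$, with $K$ so large that $E(x)$ is close to $M_k(A_K)$.
\end{proof}

We can now transfer a norm estimate from free probability to $A$.

\begin{prp}
\label{prp:Transfer}
Let $x_1,\ldots,x_n,y\in A\otimes\KK$ and $\kappa\in(0,1)$, and set
\[
P=y^*E\Big(\sum_ix_i^*x_i\Big)y,\qquad P'=\sum_ix_iE(yy^*)x_i^*.
\]
Assume that $\|P'\|<\kappa^2$.
Then for every $\varepsilon>0$ there are $W_1,\ldots,W_n\in A$ of norm at most $3$ such that $X=\sum_ix_iW_iy$ satisfies
\[
X^*X\geq(1-\kappa)(P-\kappa)-\varepsilon.
\]
\end{prp}
\begin{proof}
Because of the bound on the $W_i$, we may perturb and assume that $x_i,y\in M_k(V_r)$ for some $k,r$.
Choose $K\in\mathcal N$ containing $N\cap B(2r)$.
Let $T\subseteq H_K$ be given by Lemma~\ref{prp:Averaging} for the elements $w-E(w)$, where $w\in\{\sum_ix_i^*x_i,\,yy^*\}$, with a small tolerance.
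The group $H_K$ is non-amenable, so Lemma~\ref{prp:Crossing} provides $R$ and $\mu$ for arbitrarily large $p$.

Let $\nu$ be the law of $t^{-1}\gamma t'$, where $t,t'$ are uniform in $T$, the element $\gamma$ has law $\mu$, and all three are independent.
For both choices of $w$, the element $E(w)$ commutes with $u_h$ for $h\in H_K$.
Hence $\sum_g\nu(g)u_gwu_g^*$ and $\sum_g\nu(g)u_g^*wu_g$ are within the tolerance of $E(w)$, whatever $\mu$ is.
Set
\[
W_i=\sum_g\nu(g)^{1/2}\xi_{i,g}u_g,\qquad
\widetilde W_i=\sum_g\nu(g)^{1/2}u_g\otimes(\ell_{i,g}+\ell'^{\,*}_{i,g}).
\]
Here the $\xi_{i,g}$ are independent standard complex Gaussians, and the $\ell_{i,g},\ell'_{i,g}$ are the creation operators of an orthonormal family on a full Fock space.
Thus the $\ell_{i,g}+\ell'^{\,*}_{i,g}$ form a free circular system for the vacuum state.
For a polynomial $Y$ in the $W_i,W_i^*$, write $\widetilde Y$ for the same polynomial in the $\widetilde W_i,\widetilde W_i^*$.

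We have $\|\widetilde W_i\|\leq2$.
Split $\widetilde X=S_1+S_2$ into its creation and annihilation parts.
Then
\[
S_1^*S_1=\sum_{i,g}\nu(g)y^*u_g^*x_i^*x_iu_gy,\qquad
S_2S_2^*=\sum_{i,g}\nu(g)x_iu_gyy^*u_g^*x_i^*,
\]
which are close to $P$ and $P'$.
If the tolerance is small enough, we obtain
\[
\widetilde X^*\widetilde X\geq(1-\kappa)S_1^*S_1-(\kappa^{-1}-1)S_2^*S_2\geq(1-\kappa)(P-\kappa)-\varepsilon/2.
\]
Put $Y_0=X^*X-(1-\kappa)(P-\kappa)-M$, where the constant $M\geq1$ is independent of $p$ and so large that $\|\widetilde Y_0\|\leq M_0:=M+\varepsilon/2$.
For $i\geq1$, put $Y_i=W_i^*W_i$ and $M_i=4$.

Let $Y$ be one of the $Y_i$.
Expanding all coefficients, $\tau(Y^{2p})$ becomes a linear combination of traces of words in the $W_j$, $W_j^*$ and $u_g$.
Each word has at most $2p$ letters $W_j$ and as many letters $W_j^*$.
The absolute values of the scalars sum to at most $C^p$, with $C$ independent of $p$.
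By Wick's formula, the expected trace of a word is a sum over the at most $(2p)!$ pairings of each $W_j$ with some $W_j^*$.
A pairing contributes the expected trace of the word in which each pair is replaced by $u_g,u_g^*$, for independent elements $g$ with law $\nu$.
The noncrossing pairings add up to the corresponding moment of $\widetilde Y$; see \cite[Lecture~22]{NS}.

In a crossing pairing, select two pairs that cross, and condition on everything except their middle factors $\gamma,\gamma'$.
After a cyclic permutation, and possibly exchanging $\gamma$ and $\gamma'$, the underlying group element is $\gamma a\gamma'b\gamma^{-1}c\gamma'^{-1}d$ with $|a|=O(pR)$.
For large $p$, Lemma~\ref{prp:Crossing} bounds the absolute value of the contribution by $\exp(-p^2)$.
Therefore
\[
\EE\,\tau(Y_i^{2p})\leq M_i^{2p}+C^p(2p)!\exp(-p^2)\leq2M_i^{2p}.
\]
By Markov's inequality, some realization has $\tau(Y_i^{2p})\leq(2n+3)M_i^{2p}$ for $i=0,\ldots,n$.
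Since $Y_i^p\in M_k(V_{p^2R})$, inequality \eqref{eq:Decay} gives
\[
\|Y_i\|^p\leq\sqrt{k(2n+3)}\;2^{\sqrt p}M_i^p.
\]
For large $p$ we conclude that $\|Y_0\|\leq M+\varepsilon$ and $\|W_i\|\leq3$, as required.
\end{proof}

The following lemma serves as a substitute for exactness.

\begin{lma}
\label{prp:Tame}
Let $a\in(A\otimes\KK)_+$ and $\varepsilon>0$.
There is a positive contraction $e$ in some $M_k(A)$ such that:
\begin{itemize}
\item[(i)] $e\precsim a$, and $(a-\varepsilon)_+\precsim(e-t)_+$ for all $t\in(0,1)$;
\item[(ii)] if $c_n\in M_k(A_N)$ are contractions with $\|c_nE(e)c_n^*\|\to0$, then $\|c_ne\|\to0$.
\end{itemize}
\end{lma}
\begin{proof}
Choose a self-adjoint $a_0\in M_k(V_r)$ with $\|a-a_0\|<\varepsilon/3$.
Let $e=f(a_0)$, where $f$ is a $[0,1]$-valued function of Gevrey class $3/2$ that equals $0$ on $(-\infty,\varepsilon/3]$ and $1$ on $[2\varepsilon/3,\infty)$.
Then (i) holds.
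Polynomial approximation of $f$ gives $e_R\in M_k(V_R)$ with $\|e-e_R\|=O(\exp(-R^{1/2}))$.

Let $J\subseteq B(R)$ be a set of representatives for the cosets of $N$ that meet $B(R)$.
Then $e_R=\sum_{g\in J}b_gu_g$, where the $b_g$ are matrices supported in $N\cap B(2R)$.
By \eqref{eq:Growth}, they span a space of dimension at most $k^2\phi(2R)^2$.
Hence $e_R=\sum_ib_i'v_i$, with at most that many terms, where $b_i'\in M_k(A_N)$ and the $v_i$ are $\tau$-orthonormal in the span of $\{u_g:g\in J\}$.
Note that $E(v_iv_j^*)=\delta_{ij}$ and $\|v_i\|\leq\phi(R)$.
For $c\in M_k(A_N)$, it follows that
\[
\|ce_R\|\leq\Big\|\sum_icb_i'b_i'^*c^*\Big\|^{1/2}\Big\|\sum_iv_i^*v_i\Big\|^{1/2}
\leq k\,\phi(2R)^2\,\|E(ce_Re_R^*c^*)\|^{1/2}.
\]
In the situation of (ii), we get $\limsup_n\|c_ne\|\leq(1+k\phi(2R)^2)\|e-e_R\|$ for every $R$.
The infimum of the right-hand side is $0$ by \eqref{eq:Subexp}.
\end{proof}

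We also need a variant of the Cuntz--Pedersen comparison theorem of \cite{Rob09}.

\begin{lma}
\label{prp:CP}
Let $D=A\otimes\KK$, and let $e,b\in D_+$ with $\|e\|\leq1$.
Let $m,n\geq1$ be integers with $n\,d_\lambda(e)\leq m\,d_\lambda(b)$ for all traces $\lambda$.
Then $e$ is a norm limit of finite sums $\sum_iz_i^*z_i$ with $z_i\in\overline{bD}$ and $\|\sum_iz_iz_i^*\|\leq m/n$.
\end{lma}
\begin{proof}
In a von Neumann algebra, a $\sigma$-finite projection $r$ is subequivalent to a projection $s$ provided that $\Tr(r)\leq\Tr(s)$ for all normal $[0,\infty]$-valued traces.
Indeed, the $\{0,\infty\}$-valued traces compare the central supports, which suffices where $s$ is properly infinite.
Where $s$ is finite, one uses the comparison theorem and semifinite traces.

Let $\bar e,\bar b\in D^{**}$ be the support projections, and let $r\leq\bar e$ be $\sigma$-finite.
Normal traces on $D^{**}$ restrict to lower semicontinuous traces on $D$.
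So there is $w\in M_{m,n}(D^{**})$ with $w^*w=r\otimes1_n$ and $ww^*\leq\bar b\otimes1_m$.
By Kaplansky's density theorem, $w$ is a strong$^*$ limit of contractions $w'$ with entries in $\overline{bD}$.
The elements $z_{ji}=n^{-1/2}w'_{ji}e^{1/2}$ satisfy $\sum z_{ji}z_{ji}^*\leq m/n$, and $\sum z_{ji}^*z_{ji}$ converges weakly to $e^{1/2}re^{1/2}$.
Letting $r$ increase to $\bar e$, we see that $e$ lies in the weak closure of the set of sums in the statement.
This set is convex, so its weak and norm closures in $D$ agree.
\end{proof}

For divisibility, we run a discrete version of free unitary Brownian motion \cite{Bia}, relative to $E$.

\begin{lma}
\label{prp:Haar}
Let $K\in\mathcal N$, $j_0\geq1$ and $\varepsilon>0$.
There is a unitary $u\in A_{H_K}$ with $\|E(u^j)\|<\varepsilon$ for $1\leq j\leq j_0$.
\end{lma}
\begin{proof}
Let $\bar H$ be the image of $H_K$ in $G/N$, which is infinite, and let $F\subseteq G/N$ be finite.
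We claim that some $\gamma\in\bar H$ satisfies none of the equations
\[
\gamma=q,\qquad\gamma h\gamma^{-1}=q\ \ (h\neq1),\qquad\gamma h\gamma=q,\qquad\text{where }h,q\in F.
\]
By Lemma~\ref{prp:Radical}, the solutions of an equation of the first two kinds lie in a coset of a subgroup of infinite index in $\bar H$.
By B.~H.~Neumann's lemma, finitely many such cosets do not cover $\bar H$.
Fix $|F|^2+1$ distinct elements $w_i\in\bar H$.
We can then choose $w\in\bar H$ such that no $w_iw$ solves an equation of the first two kinds, and such that
\[
w(hw_iw_j^{-1}h^{-1})w^{-1}\neq w_i^{-1}w_j\quad\text{for }h\in F,\ i\neq j.
\]
The latter condition ensures that each equation of the third kind is solved by at most one $w_iw$.
The claim follows.

Letting $F$ increase, we obtain unitaries $v_n=u_{\gamma_n}$, with $\gamma_n\in H_K$, such that $s_n=(v_n+v_n^*)/\sqrt2$ satisfies
\[
E(xs_nz)\to0,\qquad
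E(xs_nys_nz)-\tfrac12E\big(x\,(v_nE(y)v_n^*+v_n^*E(y)v_n)\,z\big)\to0
\]
in norm, for all $x,y,z\in A$.
Indeed, if $x,y,z$ are canonical unitaries, then these expressions eventually vanish.

For a unitary $u\in A_{H_K}$, set $m_j(u)=\|E(u^j)\|$.
Fix a small $\delta>0$, put $u'=u\exp(i\delta s_n)$, and expand $E(u'^j)$ to second order in $\delta$.
As $n\to\infty$, the first-order terms tend to $0$, and each of the $j$ terms containing $s_n^2$ tends to $-\delta^2E(u^j)/2$.
Each remaining second-order term has norm asymptotically at most $\delta^2m_l(u)$ for some $1\leq l<j$.
So for large $n$ and all $j\leq j_0$,
\[
m_j(u')\leq(1-j\delta^2/2)\,m_j(u)+j^2\delta^2\sum_{1\leq l<j}m_l(u)+C\delta^3,
\]
where $C$ depends only on $j_0$.
Iterate $u\mapsto u'$, starting at $1$.
By induction on $j$, the upper limit of $m_j$ along this sequence is $O(\delta)$, with a constant depending only on $j_0$.
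\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
\emph{Comparison.}
Let $a,b,\beta$ be as in the statement, and choose $m,n,\kappa$ with $\beta<m/n<\kappa^2<1$.
Given $\varepsilon>0$, let $e$ be as in Lemma~\ref{prp:Tame}, and put $d=E(e)$.
For $\delta>0$, set $c=(d+\delta)^{-1/4}\in M_k(A_N)$.
Applying Lemma~\ref{prp:Tame}(ii) to the contractions $\delta^{1/2}(d+\delta)^{-1/2}$, we see that
\[
e^{1/2}c^4d\,e^{1/2}=e-e^{1/2}\delta(d+\delta)^{-1}e^{1/2}\to e\quad\text{as }\delta\to0.
\]
Fix a small $\delta$.
Then take $z_i\in\overline{b(A\otimes\KK)}$ from Lemma~\ref{prp:CP}, with $\sum z_i^*z_i$ close to $e$, and set $x_i=z_ic$ and $y=ce^{1/2}$.
In the notation of Proposition~\ref{prp:Transfer},
\[
P'=\sum_iz_ic^4d\,z_i^*\leq m/n,
\]
and $P$ is close to $e^{1/2}c^4d\,e^{1/2}$, hence as close to $e$ as we wish.
We obtain $X\in\overline{b(A\otimes\KK)}$ with $X^*X\geq(1-\kappa)(e-t)$, where $t=(1+\kappa)/2$.
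Multiplying on both sides by $(e-t)_+$, we get
\[
(a-\varepsilon)_+\precsim(e-t)_+\precsim X^*X\sim XX^*\precsim b.
\]
Thus $a\precsim b$.
In particular, $\Cu(A)$ is almost unperforated.

\smallskip
\emph{Divisibility.}
By \cite[Theorem~C]{APTV} and the remark following it, a \ca{} with $m$-comparison that is $m'$-almost divisible, for some $m$ and $m'$, is pure.
It therefore suffices to find, for $x'\ll x$ in $\Cu(A)$ and $n\geq1$, an element $y$ with
\[
ny\leq x\quad\text{and}\quad x'\leq65ny.
\]
We use two consequences of Lemma~\ref{prp:Averaging} for a trace $\lambda$ and $w\in M_k(A)_+$:
\begin{itemize}
\item[(a)] $\lambda(E(w))\leq\lambda(w)$.
\item[(b)] $\lambda(cwc)=\lambda(cE(w)c)$, if $K\in\mathcal N$ and $c\in M_k(A_K)_+$ has $\lambda(c^2)<\infty$.
\end{itemize}
Here (a) follows from lower semicontinuity.
For (b), note that $\lambda(c\,\cdot\,c)$ defines a bounded functional that is invariant under conjugation by $u_t$ for $t\in H_K$.

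By Lemma~\ref{prp:Tame}, there is a positive contraction $e\in M_k(A)$ satisfying (ii), with $x'\leq[(e-\frac12)_+]$ and $[e]\leq x$.
Put $d=E(e)$.
Choose $\eta\in(0,1)$ such that $\|c'e\|<\frac18$ for all contractions $c'\in M_k(A_N)$ with $\|c'dc'^*\|\leq5\eta$.
Take $K\in\mathcal N$ and a positive contraction $d_0\in M_k(A_K)$ with $\|d-d_0\|<\eta$.
Consider the finite direct sum
\[
r=\bigoplus_{j\geq2}(d_0-j\eta)_+.
\]
By \cite[Lemma~2.2]{KR}, we have $(d_0-\eta)_+=zdz^*$ for a contraction $z$.
Together with (a), this gives, for every trace $\lambda$,
\begin{equation}
\label{eq:Upper}
\lambda\big((d_0-2\eta)_+\big)\leq\eta\,d_\lambda(r)\leq\lambda\big((d_0-\eta)_+\big)\leq\lambda(d)\leq\lambda(e)\leq d_\lambda(x).
\end{equation}
Let $c=g(d_0)$, where $g$ is continuous and $[0,1]$-valued, and equals $0$ on $[0,3\eta]$ and $1$ on $[4\eta,\infty)$.
Then $\|(1-c)d(1-c)\|\leq5\eta$, whence $\|e-cec\|<\frac14$ and $(e-\frac12)_+\precsim(cec-\frac14)_+$.
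Moreover, $cdc\leq c(d_0+\eta)c\leq4(d_0-2\eta)_+$.
If $d_\lambda(r)<\infty$, then $\lambda(c^2)<\infty$, and (b) and \eqref{eq:Upper} yield $d_\lambda(x')\leq4\lambda(cec)=4\lambda(cdc)\leq16\eta\,d_\lambda(r)$.
So in all cases
\begin{equation}
\label{eq:Lower}
d_\lambda(x')\leq16\eta\,d_\lambda(r).
\end{equation}

Set $\theta=\eta/(2n)$.
Choose continuous functions $f,f_1\colon\TT\to[0,1]$ with $f_1f=f$ and $\theta/2<\int f\leq\int f_1<\theta$.
For a suitable unitary $u$ from Lemma~\ref{prp:Haar}, the elements $h=f(u)$ and $h_1=f_1(u)$ satisfy $E(h)\geq\theta/2$ and $E(h_1)\leq\theta$.
They commute with $r$, and $h\leq h^{1/j}\leq h_1$ for all $j\geq1$.
Let $y=[rh]$.
Applying (a) to $r^{1/j}h$, and (b) to $r^{1/j}h_1$ when $d_\lambda(r)<\infty$, we find
\[
\tfrac\theta2\,d_\lambda(r)\leq d_\lambda(y)\leq\theta\,d_\lambda(r).
\]
By \eqref{eq:Upper} and \eqref{eq:Lower}, it follows that $d_\lambda(ny)\leq\frac12d_\lambda(x)$ and $d_\lambda(x')\leq64\,d_\lambda(ny)$ for all $\lambda$.
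The first part of the proof now gives $ny\leq x$ and $x'\leq65ny$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
If $A$ is selfless, then $\tau$ is its only tracial state by \cite[Theorem~3.1]{Rob25}.
Conversely, assume that $\tau$ is the only tracial state, and let $I$ be a proper closed ideal of $A$.
For $K\in\mathcal N$, the action of $G$ on $A_K$ factors through the amenable group $G/H_K$.
Hence some state on $A_N$ that vanishes on $I\cap A_N$ has a $G$-invariant restriction to $A_K$.
A cluster point along $\mathcal N$ is a $G$-invariant state $\psi$ on $A_N$ that vanishes on $I\cap A_N$.
Then $\psi\circ E$ is tracial, so it equals $\tau$.
Since $E(I)\subseteq I$ by Lemma~\ref{prp:Averaging}, the faithful state $\tau$ vanishes on $I$.
Thus $A$ is simple, and by Theorem~\ref{ThmB} it has strict comparison with respect to $\tau$.
By \cite[Theorem~1.1]{Rob26}, every infinite-dimensional, simple, unital \ca{} that has strict comparison with respect to its unique tracial state is selfless.

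If $N$ is trivial, then $\tau$ is the only tracial state by Lemma~\ref{prp:Averaging}.
Finally, suppose that $N$ is nontrivial.
Choose $K\in\mathcal N$ and nontrivial elements $g\in K$ and $h\in H_K$.
As $H_K$ is normal and centralizes $K$, the nontrivial element $[g,zhz^{-1}]$ of $G*\langle z\rangle$ is killed by every homomorphism to $G$ that is the identity on $G$.
So $G$ is not selfless.
\end{proof}

The groups in the next proof are modelled on Jacobson's amenable group without mixed identities \cite{Jac}.
The obstruction to comparison is an Euler class, as in \cite{Vil}.

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Equip $Q$ with a left-invariant word metric.
Let $\mathcal R$ be the quotient of the free unital ring $\ZZ\langle x_q:q\in Q\rangle$ by the ideal generated by the monomials
\[
x_{q_1}\cdots x_{q_r}\quad\text{with}\quad r>1+\operatorname{diam}\{q_1,\ldots,q_r\}.
\]
The monomials with no such subword, which we call \emph{admissible}, form a basis of $\mathcal R$.
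Since $x_q^2=0$, the element $a_q=1+x_q$ has inverse $1-x_q$.
Let $L$ be the group generated by the $a_q$.
Finitely many $x_q$ generate a nilpotent ring, so $L$ is locally nilpotent.
Let $Q$ act by translating the indices, and let $G=L\rtimes Q$, generated by $a_1$ and the generators of $Q$.

We show that $G$ is selfless.
Given $n$, choose $p,p'\in Q$ with $|p|=8n$ and $|p'|=16n$, and set $\varphi_n(z)=a_pa_{p'}$.
Then $\varphi_n$ maps the ball of radius $n$ into $B(50n^2)$.
Let $F_0$ be the ball of radius $2n$ in $Q$, and set $F_1=F_0p$, $F_2=F_0p'$ and $L_i=\langle a_q:q\in F_i\rangle$.
The three sets $F_i$ are at distance at least $4n$ from one another.

Let $w\in G*\langle z\rangle$ be nontrivial, of length at most $2n$.
We need to show that $\varphi_n(w)\neq1$.
We may assume that $w$ has trivial image in $Q$ when $L$ and $z$ are killed.
Then $w$ is a product of at most $2n$ elements $a_g^{\pm1}$ and $(gzg^{-1})^{\pm1}$ with $g\in F_0$, and $\varphi_n(gzg^{-1})=a_{gp}a_{gp'}$.
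Since the $a_q$ are distinct and nontrivial, the elements $a_{gp}a_{gp'}$, for $g\in F_0$, freely generate a free subgroup of $L_1*L_2$.
Hence $\varphi_n(w)$ is the image of a nontrivial element of $L_0*L_1*L_2$ of length at most $4n$.

The normal form of this element gives $\varphi_n(w)=(1+y_1)\cdots(1+y_r)$ with $r\geq1$.
Each $y_j$ is a nonzero combination of nonempty admissible monomials indexed by one $F_i$.
Consecutive $y_j$ use different sets $F_i$, and their degrees add up to at most $4n$.
All monomials in $y_1\cdots y_r$ are therefore admissible, and they do not cancel each other.
They switch $r-1$ times between the sets $F_i$, which no nonempty monomial from the other terms of the product does.
Thus $\varphi_n(w)\neq1$.

Taking linear parts gives a $Q$-equivariant surjection $L\to\bigoplus_Q\ZZ$.
As $L$ is amenable, $C(Y)\rtimes_\red Q$ is a quotient of $C^*_\red(G)=C^*(L)\rtimes_\red Q$ for every closed invariant set $Y\subseteq\TT^Q$.
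Embed $Z=S^2\times S^2$ in $\TT^Q$ such that the coordinate at $1$ equals $-1$, six further coordinates vary in $\TT\setminus\{-1\}$, and all other coordinates equal $1$.
Let $Y$ consist of the translates of $Z$ and the constant point $1$.
Then $Y$ is closed, and the translates of $Z$ are pairwise disjoint and open in $Y$.
So $C(Y)\rtimes_\red Q$ contains the ideal $C_0(Q\times Z)\rtimes_\red Q\cong C(Z)\otimes\KK$.

Almost unperforation passes to quotients and ideals, and it fails for $C(Z)$.
Indeed, let $\xi$ be the sum of the two Hopf line bundles over $Z$.
Then $4[1]\leq3[\xi]$ because $\dim Z=4$, while $[1]\not\leq[\xi]$ because $\xi$ has nonzero Euler class.
\end{proof}

We finish by checking that our hypothesis is strictly weaker than rapid decay.

\begin{exa}
\label{exa:NotRD}
Let $G$ be generated by $a,b,t$, and write $a_i=t^iat^{-i}$ and $b_j=t^jbt^{-j}$.
Impose the relations that each $[a_i,b_j]$ is central, and trivial unless $j-i$ is a power of $2$.
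The elements $[a_0,b_{2^n}]$ form a basis of a free abelian central subgroup $Z$, as one sees from the corresponding bilinear cocycle on $\mathbb F_\infty\times\mathbb F_\infty$.
Since $G$ contains $\ZZ^n$ for every $n$, it does not have rapid decay, by \eqref{eq:Growth}.

On the other hand, $G/Z\cong(\mathbb F_\infty\times\mathbb F_\infty)\rtimes\ZZ$ embeds in $\mathbb F_2\times\mathbb F_2$, so it has rapid decay by \cite{Jol}.
An element of $Z\cap B(R)$ involves at most $1+\log_2R$ basis elements, with exponents bounded by $R^2$.
Pushing $|f|$ forward to $G/Z$, we obtain
\[
\phi_G(R)\leq\phi_{G/Z}(R)\,|Z\cap B(2R)|^{1/2}\leq\exp\big(O((\log R)^2)\big).
\]
Thus $G$ is non-amenable and has quasi-rapid decay.
\end{exa}

\end{document}
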